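# Threshold anomalies from a single invariant scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magueijo and Smolin showed that a non-linear action of the Lorentz group can combine an invariant energy, a maximal momentum, a diverging speed of light and a raised cosmic ray threshold. They needed a second scale far below the Planck energy, and later work concluded that relativity prevents the Planck scale from moving the gamma ray threshold appreciably. We construct a relativistic kinematics, in the sense now standard in this field, which has all four properties and no scale but the Planck energy. It raises both thresholds by factors of order one, and it does so in the additive energy that a calorimeter records. It applies to any number of particles and leaves macroscopic bodies essentially undeformed. We then bound the threshold shift in a general relativistic kinematics by the rate at which a soft particle decouples, and show that the bound is attained for every rate.

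## 1 Introduction

A particle of mass $m$ and high energy $E$, meeting a photon of low energy $\omega$, can produce a final state of total rest mass $\mu$ when $4E\omega\ge\mu^2-m^2$. Amelino-Camelia and Piran [1] observed that a Planck scale correction to the dispersion relation adds a term of order $\lambda E^3$ to the right hand side, where $\lambda=1/E_P$. This term competes with $\mu^2-m^2$ far below the Planck energy. It affects both pair production by TeV photons and pion production by cosmic rays (the GZK threshold). Their kinematics, however, has a preferred frame.

Magueijo and Smolin [2] asked for a theory with five properties:

1. Inertial frames are equivalent.
2. An energy of the order of $E_P$ is invariant.
3. The GZK threshold is raised.
4. The speed of light grows, preferably without limit, at high energy.
5. The momentum of an elementary particle is bounded.

They found one by conjugating the Lorentz transformations with a non-linear map $U$ of momentum space. Their solution leaves several problems open.

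- It needs a second scale near $10^{11}$ GeV, and that scale does not serve for gamma rays. They argued that the mechanism of [1] is unavailable to a relativistic theory.
- The quantity that is added and conserved is $U(p)$ [3], and in that variable the threshold does not move. A calorimeter, which shares the energy among many soft quanta, would see no shift.
- The transformation law of a composite body depends on the number of its constituents.

Amelino-Camelia [4] removed the second scale for protons by letting $U$ depend on $E^2/mE_P$. His proposal has no effect on photons, and it too leaves the threshold in the conserved energy unchanged. The same holds for other large shifts obtained by choosing the one-particle map; see [5, 6] for discussion.

The framework was later widened so that the transformation of each momentum in a reaction may depend on the others, as it does for the $\kappa$-Poincaré group [7, 8, 9]. In this setting Carmona, Cortés, Pereira and Relancio [10] showed, for laws polynomial at first order in $\lambda$, that relativity cancels the $\lambda E^3$ term. The remaining relative shift is of order $\lambda E$. Studies of gamma ray absorption in relativistic models have accordingly used scales far below $E_P$ [10, 11]. The size of the shift is regarded as a way to tell deformed symmetry from broken symmetry [12].

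We show that the cancellation depends on a further assumption, about how a soft particle decouples. Our results are as follows.

**A.** There is a kinematics which satisfies the definition of relativity in [8, 9, 10], meets requirements 2 to 5, and contains only $\lambda$ and a number $a$ of order one. Energy is additive. For ultrarelativistic projectiles the threshold in this energy is
$$
4E\omega\ge A\,(\mu^2-m^2),\qquad \ln A+(A-1)\,\frac{\mu^2-m^2}{\lambda E^3}=a. \tag{1}
$$
This holds for photons and protons alike.

**B.** Suppose that the composition law of a relativistic kinematics differs from addition by at most a constant times $\lambda E^{2-\alpha}\omega^\alpha$, with $0\le\alpha\le1$. Then a small relative shift of the threshold is at most of order $\lambda E(E/\omega)^{1-\alpha}$. This is attained for every $\alpha$. The result of [10] is the first order form of the case $\alpha=1$.

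**C.** If the boosts must act on each particle separately, as in [2], a single scale still suffices, provided the conservation law may involve spectators.

The sense given to requirement 1 matters. In A it is covariance of each reaction, which we extend to cascades without closed loops. Section 5 explains why more cannot be had at the same time. The flux suppression seen by HiRes and Auger [13] has removed the original evidence for requirement 3, although gamma ray transparency is still under study [14]. We treat the question as one of principle and fit no data.

Section 2 constructs the action, and Section 3 treats conservation laws and composite systems. Section 4 derives the thresholds and completes A and B. Section 5 establishes C.

## 2 Non-linear actions on states of several particles

### 2.1 One particle

For a single particle we use the method of [2], with
$$
k=(\varepsilon,\mathbf k)=U(E,\mathbf p)=\frac{1}{1-\lambda^2E^2}\left(E,\ \frac{\mathbf p}{1-\lambda^2E^2/3}\right). \tag{2}
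$$
This maps the region $0\le E<E_P$, $|\mathbf p|\le E-\lambda^2E^3/3$ bijectively onto the closed forward cone. A Lorentz transformation $\Lambda$ acts as $U^{-1}\Lambda U$.

The energy $E_P$ corresponds to $\varepsilon=\infty$, and so is invariant. Momenta are bounded by $2E_P/3$. Photons have $|\mathbf p|=E-\lambda^2E^3/3$, so their speed $dE/d|\mathbf p|=(1-\lambda^2E^2)^{-1}$ diverges at $E_P$. Requirements 2, 4 and 5 therefore hold in the same sense as in [2].

At the energies considered below, $E$ and $\varepsilon$ differ by less than one part in $10^{15}$. From now on we work with $k$, and $m^2=k^2$ defines the mass. Nothing that follows depends on the choice of $U$.

### 2.2 Several particles

A state is a list $x=(k_1,\dots,k_N)$ of momenta with given masses $m_i$. A *relativistic kinematics* consists of a mass-preserving action $x\mapsto\Lambda\triangleright x$ of the Lorentz group and a total momentum $K(x)$ such that
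$$
K(\Lambda\triangleright x)=\Lambda K(x). \tag{3}
$$
For one particle $K(k)=k$. Rotations act in the usual way, and adjoining a particle of zero four-momentum changes nothing. A reaction is allowed when $K(x_{\rm in})=K(x_{\rm out})$. For $N=2$ this is the definition used in [8, 9, 10].

We use the change of variables introduced in [9]. Let $\Phi$ be a mass-preserving bijection of states which commutes with rotations, ignores particles of zero four-momentum, and is the identity for $N=1$. Then
$$
\Lambda\triangleright x=\Phi^{-1}\Lambda\,\Phi(x),\qquad K(x)=\sum_i\Phi(x)_i \tag{4}
$$
is a relativistic kinematics, where $\Lambda$ on the right acts linearly on each momentum. The group law and (3) are immediate. In [9], $\Phi$ is a power series with polynomial coefficients. We need a globally defined $\Phi$ of a different kind.

### 2.3 Building the map $\Phi$

Write $(\varepsilon,\mathbf k)=\sum_ik_i$ for the ordinary sum, and set
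$$
\sigma=\sum_im_i,\qquad s=\varepsilon^2-|\mathbf k|^2,\qquad \Delta=s-\sigma^2,\qquad D=\varepsilon^2-\sigma^2=\Delta+|\mathbf k|^2 .
$$
Since $\Delta=2\sum_{i<j}(k_i\cdot k_j-m_im_j)$, we have $\Delta\ge0$, with equality only when all the four-momenta are proportional. Call a state *generic* if $\Delta>0$ and $\mathbf k\neq0$. For such a state define
$$
y=\frac{\Delta}{|\mathbf k|^2},\qquad\text{so that}\qquad \Delta=\frac{Dy}{1+y},\quad|\mathbf k|^2=\frac{D}{1+y}. \tag{5}
$$

Through each generic state there is a curve along which $y$ varies while $\varepsilon$ and $\mathbf n=\mathbf k/|\mathbf k|$ stay fixed. To construct it, go to the rest frame by a pure boost. There the spatial momenta $\mathbf q_i$ sum to zero and do not all vanish. Multiply them by a common factor $\rho>0$, a device familiar from phase space generators [15]. The invariant mass becomes $\sum_i(m_i^2+\rho^2\mathbf q_i^2)^{1/2}$, which increases strictly from $\sigma$ to infinity with $\rho$.

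For any $y'>0$ there is therefore a unique $\rho$ giving $\Delta=Dy'/(1+y')$. The resulting invariant mass is less than $\varepsilon$, so a unique boost in the direction $\mathbf n$ restores the total energy $\varepsilon$. This gives a state with $y=y'$. Starting from that state produces the same curve, so the curves partition the generic states.

Let $\varepsilon_*$ be the sum of the two largest particle energies. Fix $a>0$ and $0\le\alpha\le1$, and move along each curve according to
$$
\frac{d\ln y}{d\tau}=-a\,\frac{w}{1+w},\qquad w=\lambda\,\varepsilon_*\,y^{\alpha-1}. \tag{6}
$$
The right hand side is bounded and locally Lipschitz in $\ln y$, and it depends continuously on the curve. Hence (6) defines a continuous flow $\Phi_\tau$ on the generic states for all $\tau$. Let $\Phi_\tau$ fix all other states, and put $\Phi=\Phi_1$, with inverse $\Phi_{-1}$.

By construction $\Phi$ preserves each mass and the total energy, and commutes with rotations and permutations. A particle of zero four-momentum affects neither the curve nor $\varepsilon_*$. A one-particle state has $\Delta=0$ and is fixed. Thus (4) is a relativistic kinematics. As $\lambda\to0$, $\Phi$ tends to the identity at every state.

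The theory of result A is the case $\alpha=0$. The other values of $\alpha$ are needed for result B.

### 2.4 Control of the energies, and continuity

Along any of these curves, each non-zero energy obeys
$$
\left|\frac{d\ln\varepsilon_i}{d\ln y}\right|\le\frac32 . \tag{7}
$$
To prove this, let $\mathbf q_i$ and $e_i$ be the rest frame momenta and energies at the point considered, and let $\xi$ be the rapidity of that frame. Then
$$
\varepsilon_i=e_i\cosh\xi+\mathbf q_i\cdot\mathbf n\,\sinh\xi .
$$
Clearly $|\partial_\xi\varepsilon_i|\le\varepsilon_i$. Also
$$
\rho\,\partial_\rho\varepsilon_i=\varepsilon_i-\frac{m_i^2}{e_i}\cosh\xi,\qquad 
\varepsilon_i\ge(e_i-|\mathbf q_i|)\cosh\xi\ge\frac{m_i^2}{2e_i}\cosh\xi ,
$$
so $|\rho\,\partial_\rho\varepsilon_i|\le\varepsilon_i$.

It remains to bound the rates of change of $\rho$ and $\xi$. First,
$$
\frac{d\Delta}{d\ln\rho}=2\sqrt s\,\sum_i\frac{\mathbf q_i^2}{e_i}\ge2\sqrt s\,(\sqrt s-\sigma)\ge\Delta .
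$$
Together with (5), this gives $0<d\ln\rho/d\ln y\le1$. Second, $\tanh\xi=|\mathbf k|/\varepsilon$ and $\Delta/s\le D/\varepsilon^2$ give
$$
\left|\frac{d\xi}{d\ln y}\right|=\frac{\varepsilon|\mathbf k|\Delta}{2sD}\le\frac12 .
$$
This proves (7). For $|\tau|\le1$, the flow therefore changes each $\varepsilon_i$ by a factor of at most $e^{3a/2}$. By (5), it changes $\Delta$ and $|\mathbf k|^2$ by factors of at most $e^a$.

We can now check that $\Phi_\tau(x)$ is jointly continuous at non-generic states too, for each list of masses. Let generic states tend to a non-generic state $x_0$, with $|\tau|\le1$. Their images have bounded energies, so it is enough to identify every limit point with $x_0$. The case $\varepsilon\to0$ is trivial, and there are three others.

- If $\Delta(x_0)>0$, then $\mathbf k\to0$. The change in $\Delta$ tends to zero, so $\rho\to1$, and both boosts tend to the identity.
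- If $\Delta(x_0)=0$ and $\sigma>0$, a limit point has $\Delta=0$ and the same ordinary sum as $x_0$. The only such state is $k_i=(m_i/\sigma)\sum_jk_j$, which is $x_0$.
- If $\Delta(x_0)=0$ and $\sigma=0$, then $\varepsilon_i/\varepsilon=(|\mathbf q_i|+\mathbf q_i\cdot\mathbf n\tanh\xi)/\sqrt s$. The vectors $\mathbf q_i/\sqrt s$ are bounded and constant along the curve, and $\tanh\xi\to1$ at both ends. A limit point thus has the same energies as $x_0$, and its momenta lie along the same direction.

The action (4) is therefore continuous on the whole space of states.

## 3 Composite systems and conservation laws

### 3.1 Energy and momentum

By (5) and (6), the total momentum of a generic state is
$$
K=(\varepsilon,\ e^{b}\,\mathbf k),\qquad b=\frac a2\int_0^1\frac{y}{1+y}\,\frac{w}{1+w}\,d\tau . \tag{8}
$$
For other states $K$ is the ordinary sum. The law is symmetric in the particles, so there is no ordering ambiguity. Like the law proposed in [2], it is not obtained by iterating a binary operation.

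The time component of $K$ is exactly $\sum_i\varepsilon_i$. This sum is conserved at every step of a shower. Hence $\varepsilon$ is the energy that a calorimeter reports, and a threshold shift in $\varepsilon$ cannot be removed by relabelling that energy.

Moreover, $\Phi$ puts the allowed reactions in one-to-one correspondence with those of special relativity among the same particles. Photon decay and vacuum Čerenkov radiation are therefore forbidden at all energies. A decay that is allowed at rest is allowed at all energies.

### 3.2 Macroscopic bodies

Let $\varepsilon_{\max}$ be the largest energy of a constituent. We have $yw/(1+y)=\lambda\varepsilon_*y^\alpha/(1+y)\le\lambda\varepsilon_*$. By (7), $\varepsilon_*\le2e^{3a/2}\varepsilon_{\max}$ throughout the flow. Hence
$$
0\le b\le a\,e^{3a/2}\,\lambda\,\varepsilon_{\max}. \tag{9}
$$
This bound involves neither the number of particles nor the total energy.

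The vector $K$ is unbounded and transforms linearly. For slow matter made of nucleons and electrons, and $a=1$, it agrees with the ordinary sum to better than one part in $10^{18}$. No dependence of $\lambda$ on the particle number has to be introduced.

### 3.3 Cascades

A particle that leaves one reaction and enters another must be assigned the same momentum in both. We show that this can be arranged after any change of frame, if the reactions form a tree.

The essential fact is that, as a state runs over its orbit under (4), each non-zero $k_i$ runs over its whole mass shell.

For a massless particle, (7) shows that its energy takes arbitrarily small and arbitrarily large values. The orbit is connected, so the energy takes every positive value, and rotations supply every direction.

For a massive particle, choose $x_0$ on the linear orbit of $\Phi(x)$ with that particle at rest. Let $L(u)$ be the pure boost to four-velocity $u$, and let $f_\tau(u)$ be the four-velocity of the particle in $\Phi_{-\tau}(L(u)x_0)$. Then $f_0$ is the identity on the unit hyperboloid. By Section 2.4, $f_\tau$ is a proper homotopy. So $f_1$ has degree one and is onto.

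Now apply any $\Lambda$ to one reaction of the tree. At each adjacent reaction, choose a Lorentz transformation which gives the shared particle its new momentum, and apply it to both the incoming and the outgoing state. Continuing outwards gives an allowed history, with the same products $\Phi(x)_i\cdot\Phi(x)_j$ at each reaction.

## 4 Threshold anomalies

### 4.1 The exact threshold

Take a projectile of mass $m$ and energy $\varepsilon_1$, and a photon of energy $\omega$, with $\varepsilon=\varepsilon_1+\omega$. Let the final state have at least two particles, of total rest mass $\mu>m$. Since $\Phi$ is a bijection, the totals of such final states fill the region $K^2\ge\mu^2$ of the forward cone. The reaction is possible precisely when the initial state has $K^2\ge\mu^2$.

For $\varepsilon>\mu$ define
$$
\Delta_0=\mu^2-m^2,\qquad y_0=\frac{\Delta_0}{\varepsilon^2-\mu^2},\qquad w_0=\lambda\varepsilon\,y_0^{\alpha-1}. \tag{10}
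$$
By (5), $K^2\ge\mu^2$ says that $y\ge y_0$ at $\tau=1$.

For two particles $\varepsilon_*=\varepsilon$ is constant along the flow. So (6) is a closed equation for $y$, and it preserves order. The condition on the initial state is thus $y\ge Ay_0$, where $Ay_0$ is the value that flows to $y_0$ in unit time. Integrating $(1+1/w)\,d\ln y=-a\,d\tau$ gives
$$
\ln A+\frac{A^{1-\alpha}-1}{(1-\alpha)\,w_0}=a . \tag{11}
$$
For $\alpha=1$ the second term is $(\ln A)/w_0$. Along this trajectory $e^{-a}w_0\le w\le w_0$, so
$$
\frac{a\,w_0}{e^a+w_0}\le\ln A\le\frac{a\,w_0}{1+w_0}. \tag{12}
$$

The quantity $\Delta=2\omega(\varepsilon_1-|\mathbf k_1|\cos\theta)$ is largest for a head-on collision, and $A$ does not depend on $\theta$. Converting $y\ge Ay_0$ into a condition on $\Delta$, we obtain the exact threshold
$$
2\omega\,(\varepsilon_1+|\mathbf k_1|)\ge B\,\Delta_0,\qquad B=1+\frac{A-1}{1+Ay_0}. \tag{13}
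$$
Special relativity has $B=1$. Here $1<B<e^a$, so every such threshold is strictly raised. None is removed, in agreement with the constraint of [7] that pair production must not switch off.

For $\alpha=0$ and $\mu,\omega\ll\varepsilon_1$, we have $y_0\ll1$, $B\simeq A$ and $w_0\simeq\lambda\varepsilon^3/\Delta_0$. Then (11) and (13) become (1). While $w_0\ll1$ they read
$$
4\varepsilon\omega\ge\Delta_0+a\lambda\varepsilon^3 . \tag{14}
$$
This is the form found in [1] with a preferred frame.

It does not conflict with the calculation in [10]. For $\alpha=0$ the term of first order in $\lambda$ in (8) is not a polynomial, and it does not vanish as $\omega\to0$. The exact law does reduce to $K=k_1$ in that limit. But the expansion parameter $w$ diverges there, so the two limits cannot be exchanged.

### 4.2 Gamma rays and cosmic rays

Take $\alpha=0$, $a=1$ and $E_P=1.22\times10^{19}$ GeV.

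For $\gamma\gamma\to e^+e^-$ we have $\Delta_0=4m_e^2$. With $\omega=10^{-2}$ eV the usual threshold is $26$ TeV, where $w_0=1.40$. At $t$ times this energy, (1) allows the reaction when
$$
\ln t+\frac{t-1}{1.40\,t^3}\ge1 .
$$
The left side increases for $t\ge1$ and equals one at $t\simeq2.54$. The threshold moves to about $66$ TeV. With $\omega=1$ eV the usual threshold is $0.26$ TeV, and the relative shift is only $1.4\times10^{-6}$.

For $p\gamma\to p\pi^0$, treating the hadrons as single particles, we have $\Delta_0=0.27\ \mathrm{GeV}^2$. With $\omega=10^{-3}$ eV the usual threshold is $6.8\times10^{10}$ GeV. At and above this energy $w_0>9\times10^{13}$, so (12) gives $A\simeq e$. The threshold moves to about $1.8\times10^{11}$ GeV.

One value of $\lambda$ thus raises two thresholds which lie six orders of magnitude apart, with no tuning. Together with Sections 2 and 3, this proves result A.

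### 4.3 How large a shift can be

Now consider an arbitrary relativistic kinematics, written in variables in which a single particle transforms linearly. By (3), whether a given final state can be produced depends only on the orbit of $K$. We assume, as usual, that the condition is $K^2\ge\mu^2$, where $\mu$ is the threshold in the centre of mass frame. We compare with special relativity at the same $\mu$.

Let $q$ be the photon momentum, and put $\delta=K(k_1,q)-k_1-q$ and $\|\delta\|=|\delta^0|+|\boldsymbol\delta|$. Suppose that, for $\varepsilon_1\ge2m$ and $\omega\le\varepsilon_1$,
$$
\|\delta\|\le C\lambda\,\varepsilon_1^{2-\alpha}\,\omega^{\alpha}. \tag{15}
$$
The exponent $\alpha$ measures how quickly a soft particle decouples. Since $\delta$ vanishes when either momentum does, a twice continuously differentiable law with mixed second derivatives of order $\lambda$ satisfies (15) with $\alpha=1$.

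Fix $\varepsilon_1$ with $C\lambda\varepsilon_1\le1$. Let $\omega_0=\Delta_0/[2(\varepsilon_1+|\mathbf k_1|)]$ be the usual threshold for the photon, and let $\omega_{\rm th}$ be the infimum of the photon energies at which the reaction is possible. Define
$$
\eta=\frac52\,C\lambda\varepsilon_1\left(\frac{\varepsilon_1}{\omega_0}\right)^{1-\alpha}.
$$
We claim that, if $\eta\le1/2$ and $2\omega_0\le\varepsilon_1$, then
$$
1-\eta\ \le\ \frac{\omega_{\rm th}}{\omega_0}\ \le\ \frac1{1-\eta}. \tag{16}
$$

To see this, put $t=\omega/\omega_0$. We have $\|\delta\|\le\varepsilon_1$ and $\Delta_0\ge2\varepsilon_1\omega_0$, so
$$
|K^2-s|\le2(\varepsilon_1+\omega)\|\delta\|+\|\delta\|^2\le5\varepsilon_1\|\delta\|\le\eta\,t^\alpha\Delta_0 .
$$
Also $s-m^2\le t\Delta_0$, with equality for a head-on collision. The reaction therefore requires $t+\eta t^\alpha\ge1$, which fails for $t<1-\eta$. It is possible head-on if $t-\eta t^\alpha\ge1$, which holds at $t=1/(1-\eta)$. This proves (16), without any expansion in $\lambda$.

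The theories of Section 2.3 show that the bound cannot be improved except in its constant. For two particles, (5) and (6) give
$$
0\le\frac{d|\mathbf k|}{d\tau}\le\frac a2\,\lambda\varepsilon\,|\mathbf k|\,\frac{y^\alpha}{1+y}\le\frac a2\,\lambda\varepsilon\,D^{1/2-\alpha}\Delta^\alpha .
$$
Along the flow $\Delta\le4\varepsilon_1\omega$. In the range of (15) we also have $3\varepsilon^2/4\le D\le\varepsilon^2$ and $\varepsilon\le2\varepsilon_1$. The right hand side is therefore at most $(4a/\sqrt3)\,\lambda\varepsilon_1^{2-\alpha}\omega^\alpha$, and (15) holds with $C=3a$.

On the other hand, $y_0\simeq4\omega_0/\varepsilon_1$ when $\mu\ll\varepsilon_1$. For $w_0\ll1$, equations (11) and (13) then give
$$
\frac{\omega_{\rm th}}{\omega_0}-1\simeq a\,\lambda\varepsilon_1\left(\frac{\varepsilon_1}{4\omega_0}\right)^{1-\alpha}. \tag{17}
$$
This is a fixed multiple of $\eta$. Once $w_0\ge1$, (12) shows that the shift is of order one. This proves result B.

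With constants of order one, a large anomaly is therefore possible precisely when $\lambda\varepsilon_1(\varepsilon_1/\omega_0)^{1-\alpha}\gtrsim1$. For the examples of Section 4.2 this means $\alpha\lesssim0.64$ for cosmic rays and $\alpha\lesssim0.05$ for gamma rays.

## 5 Boosts that act on each particle separately

In (4) the transformation of a particle depends on its partners in the reaction. Our argument for cascades does not cover histories with closed loops, and we do not claim covariance for them. In particular, suppose an apparatus could determine the ordinary invariant $s$ of two particles and then make them collide. By (13) it would find a threshold that depends on its own motion. The same issue arises in any kinematics whose threshold in $s$ depends on the energy, including those of [10, 11].

Some concession of this kind is unavoidable. Suppose that boosts act on each particle separately, and that the conservation law involves only the reacting particles. Whether a pair can react then depends only on its linear orbit, and so only on $s$. The threshold in $\varepsilon$ is that of special relativity. This is in essence the argument of [2].

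We have given up the first of these two conditions. One can instead keep it and give up the second. Let the group act linearly on each $k_i$, that is, by $U^{-1}\Lambda U$ on each physical momentum. For a closed system with $\sum_ik_i$ timelike, define on the unit hyperboloid
$$
F(u)=\sum_i\varphi(u\cdot k_i),\qquad\varphi(z)=z+\tfrac14\lambda z^2 .
$$
Along a geodesic of unit speed $\ddot u=u$, so
$$
\ddot F=\sum_i\left[\varphi''\,(\dot u\cdot k_i)^2+\varphi'\,u\cdot k_i\right]\ge u\cdot\sum_ik_i>0 .
$$
Also $F\ge u\cdot\sum_ik_i$, which tends to infinity with $u$. Hence $F$ has exactly one critical point $u(x)$, a barycentre of the kind studied by Karcher [16]. Put
$$
K(x)=\Big(u(x)\cdot\sum_ik_i\Big)\,u(x), \tag{18}
$$
and let $K=\sum_ik_i$ when that sum is null. Uniqueness of $u(x)$ makes this law covariant. It is symmetric in the particles, and it gives $K=k$ for one particle.

In the rest frame of $u(x)$, the condition for a critical point is
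$$
\sum_i\boldsymbol\pi_i=0,\qquad\boldsymbol\pi_i=\left(1+\tfrac12\lambda\varepsilon_i\right)\mathbf k_i .
$$
A second state has the same $K$ if and only if, in this frame, it has the same $\sum_i\varepsilon_i$ and also satisfies $\sum_i\boldsymbol\pi_i=0$. When only some of the particles react, the others cancel from both conditions. The reacting particles therefore conserve $\varepsilon$ and $\boldsymbol\pi$ linearly, with
$$
\boldsymbol\pi^2=\left(1+\tfrac12\lambda\varepsilon\right)^2(\varepsilon^2-m^2). \tag{19}
$$
For $m\ll\varepsilon\ll E_P$ this is $\varepsilon^2\simeq\boldsymbol\pi^2+m^2-\lambda\varepsilon^3$. That is the kinematics for which [1] found both thresholds raised. Combined with (2), it proves result C.

Here every history is covariant, loops included. The cost is that local reactions are sensitive to the rest frame of the matter in the whole system, which acts on them as an ether would. The construction of Section 2 has no dependence on spectators.

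## 6 Conclusions

The five requirements of Magueijo and Smolin can be met with the Planck energy as the only scale, when relativity is understood as in the current literature on deformed kinematics. The theory defined by (2), (4) and (6) raises the gamma ray threshold as well as the cosmic ray threshold. It does so in the additive energy, allows no new decays, and treats macroscopic bodies without a separate rule.

The size of a threshold anomaly is governed by how a soft particle decouples from the composition law. Equations (16) and (17) give this dependence sharply, from the relative shift $\lambda E$ of smooth laws to the shift $\lambda E^2/\omega$ usually attributed to broken symmetry. An observed anomaly of the larger size would exclude smooth Planck scale composition laws. It would not by itself exclude a relativistic kinematics as defined in Section 2.2.

These results are kinematical. We have not constructed a field theory or computed cross sections, and both would be needed to compare (1) with absorption spectra and air shower data.

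## References

[1] G. Amelino-Camelia and T. Piran, Phys. Rev. D 64 (2001) 036005.

[2] J. Magueijo and L. Smolin, Phys. Rev. D 67 (2003) 044017, gr-qc/0207085.

[3] S. Judes and M. Visser, Phys. Rev. D 68 (2003) 045001, gr-qc/0205067.

[4] G. Amelino-Camelia, Int. J. Mod. Phys. D 12 (2003) 1211, astro-ph/0209232.

[5] D. Heyman, F. Hinterleitner and S. Major, Phys. Rev. D 69 (2004) 105016, gr-qc/0312089.

[6] G. Amelino-Camelia, "Doubly-special relativity: facts, myths and some key open issues", arXiv:1003.3942.

[7] G. Amelino-Camelia, "On the fate of Lorentz symmetry in relative-locality momentum spaces", arXiv:1110.5081.

[8] J. M. Carmona, J. L. Cortés and F. Mercati, "Relativistic kinematics beyond special relativity", arXiv:1206.5961.

[9] J. M. Carmona, J. L. Cortés and J. J. Relancio, "Beyond special relativity at second order", arXiv:1609.01347.

[10] J. M. Carmona, J. L. Cortés, L. Pereira and J. J. Relancio, Symmetry 12 (2020) 1298, arXiv:2008.10251.

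[11] J. M. Carmona et al., "Photon absorption in a doubly special relativity model with undeformed free propagation and total momentum conservation", arXiv:2503.15203.

[12] "High-energy astrophysical tests of Lorentz symmetry", arXiv:2612.39005, Section 5.3.

[13] HiRes Collaboration, Phys. Rev. Lett. 100 (2008) 101101; Pierre Auger Collaboration, Phys. Rev. Lett. 101 (2008) 061101.

[14] S. Troitsky, "Searches for new particle physics by methods of classical and neutrino astronomy", arXiv:2610.37198.

[15] R. Kleiss, W. J. Stirling and S. D. Ellis, Comput. Phys. Commun. 40 (1986) 359.

[16] H. Karcher, Comm. Pure Appl. Math. 30 (1977) 509.
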